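# Online Smoothed Demand Management by Averaging Reservation Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit online smoothed demand management (OSDM), where an operator with a battery buys energy at fluctuating prices, serves base and flexible demand, and pays for delivery and for changes of rate. The main theorem of Lechowicz et al. states that their algorithm PAAD is $\alpha$-competitive for an explicit ratio $\alpha$. We show that this is false for PAAD. We then prove the same ratio, for all parameter values, for a simpler algorithm: an average of fixed reservation-price policies. The proof rests on one fact: the policy with reservation price $q$ buys and delivers as little as possible at prices of $q$ or more.

Our additive constant is independent of the horizon $T$ when the delivery cost does not depend on the state of charge, and is linear in $T$ otherwise. This dependence cannot be removed in general. With a constant independent of $T$, the best deterministic ratio can have order $\theta^{2/3}$ in the price ratio $\theta$, while $\alpha=O(\sqrt\theta)$.

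## 1 Introduction

A large energy consumer, such as a data center, can respond to volatile prices by storing energy or by postponing work. Lechowicz, Christianson, Hajiesmaili, Wierman and Shenoy [4] combine both options with delivery costs and smoothness penalties in the **online smoothed demand management (OSDM)** problem. Their main result [4, Theorem 4.3] is that an algorithm called PAAD attains a competitive ratio $\alpha$ given by the Lambert $W$ function.

The argument has many parts. PAAD creates subproblems for individual demands, uses three families of threshold functions, and solves a minimization for each subproblem at each step. Its analysis divides time according to the algorithm's state of charge, passes to a modified worst-case instance, and compares ratios of sums. This leads us to ask:

> *Can the ratio $\alpha$ be obtained without accounting for demands one at a time?*

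### 1.1 Contributions

The answer is yes, once the statement is corrected. Section 3 gives two counterexamples to the theorem as printed, one of which works for every additive constant. A proof of the ratio $\alpha$ therefore has to use a different algorithm.

Section 4 gives such an algorithm and its complete analysis (Theorem 4.1). The result covers mixed demand, arbitrary deadlines, storage, both switching costs, and the state-dependent delivery cost. The core of the proof is a counting lemma followed by one integration.

Section 5 examines the additive constant, which is the other way our statement differs from that of [4]. Their proof asserts a constant independent of $T$. We obtain one when the delivery cost is state-independent. Otherwise, there are parameters for which no deterministic algorithm attains $\alpha$ with such a constant (Theorem 5.2), and we determine the order of growth that is attainable (Theorem 5.3).

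### 1.2 Related Work

We draw on two lines of work.

**Online Search and Conversion.** El-Yaniv et al. [2] studied reservation-price policies and observed that averaging a randomized search rule gives a deterministic trading rule. Our averaging step is theirs. The Lambert $W$ ratio for minimization appears in Lorenz et al. [6]. Sun et al. [7] show that a single random price is optimal for certain online selection problems. Our two elementary bounds on switching costs come from the work on online conversion with switching costs [5], and are also used in [4].

**Online Storage Management.** With base demand and purchase costs only, the optimal ratio was obtained by Englert et al. [3] and by Yang et al. [8]. The analysis in [4] parallels the virtual-storage argument of [8]. Without switching costs, the tail of our distribution of reservation prices is the logarithmic reservation function of [8].

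Chau et al. [1] analyze a storage policy with one fixed threshold by decomposing demand into one-shot pieces, and obtain the ratio $\sqrt\theta$. Our basic policy extends theirs to deadlines. What we add is a comparison with the optimum at each price level, which makes a decomposition of the demand unnecessary.

## 2 Problem Formulation

In this section, we recall the model and the ratio of [4].

### 2.1 Online Smoothed Demand Management

**Problem Statement.** At step $t\in[T]$ the operator sees a price $p_t\in[L,U]$, a base demand $b_t\ge0$, and a flexible demand $f_t\ge0$ with deadline $\Delta_t\in(t,T]$. The *window* of $b_t$ is $\{t\}$, and that of $f_t$ is $[t,\Delta_t]$. For an interval $J$, let $D(J)$ be the total demand whose window lies inside $J$, and put $D=D([T])$. For a vector $y$, write $y(J)=\sum_{t\in J}y_t$.

The operator buys $x_t\ge0$ and delivers $z_t\ge0$. Starting from charge $s_0=0$, a feasible schedule satisfies

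$$
s_t=s_{t-1}+x_t-z_t\in[0,S],\qquad z_t\le b_t+\sum_{\tau:\,\tau\le t\le\Delta_\tau}f_\tau,\qquad z(J)\ge D(J) \tag{1}
$$

for all steps $t$ and intervals $J$. In the switching-cost problem OSDM-S, its cost is

$$
\sum_{t=1}^T p_t\Big[x_t+\Big(\varepsilon+c\Big(1-\frac{s_{t-1}}S\Big)\Big)z_t\Big]+\gamma\,\mathrm{TV}(x)+\delta\,\mathrm{TV}(z), \tag{2}
$$

where $\mathrm{TV}(y)=\sum_{t=1}^{T+1}|y_t-y_{t-1}|$ and $y_0=y_{T+1}=0$. This is the decreasing delivery cost, for which $\alpha$ is derived in [4].

The tracking problem OSDM-T replaces $\gamma\,\mathrm{TV}(x)$ by $\eta\sum_t|x_t-a_t|$, for targets $a_t\ge0$ with $\sum_ta_t\le D$.

**Definition 2.1.** An online algorithm is *$\rho$-competitive with additive constant $C$* if $\mathrm{ALG}(\mathcal I)\le\rho\,\mathrm{OPT}(\mathcal I)+C$ on every instance $\mathcal I$. The constant does not depend on the prices or demands. We always state whether it depends on $T$.

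### 2.2 Assumptions and Notation

As in [4], the parameters are nonnegative and known in advance, with $0<L\le U$, $c+\varepsilon\le1$, and $\kappa:=\gamma+\delta\le(U-L)/2$. We require $S>0$ if $c>0$. Put

$$
\theta=\frac UL,\qquad \omega=\frac{1+c+\varepsilon}{1+\varepsilon},\qquad k=\frac{2\kappa}{1+\varepsilon},\qquad k'=\frac kT,
$$

and define

$$
g_\omega(r)=U+\Big(1-\frac1\omega\Big)L+k'-(\omega U+k)\,r-\Big(U-\frac L\omega\Big)e^{-\omega r}. \tag{3}
$$

This function is concave in $r$, positive at $0$, and tends to $-\infty$. It therefore has one positive root, and is positive before that root and negative after it. **We write $1/\alpha$ for the root of $g_\omega$ and $1/\alpha_0$ for the root of $g_1$.** Thus $\alpha=\alpha_0$ when $c=0$.

With $P=(1+c+\varepsilon)U$, $A=P+cL+2\omega\kappa/T$ and $M=P+2\kappa$, the closed form is

$$
\alpha=\omega\Big/\Big[W\Big(-\frac{P-(1+\varepsilon)L}{M}\,e^{-A/M}\Big)+\frac AM\Big].
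$$

The equation $g_\omega(1/\alpha)=0$ rearranges the one from which [4, Section 5] derives its ratio. The formula printed in [4, Theorem 4.3] has $-2\omega\kappa/T$ in place of $+2\omega\kappa/T$ in the last summand. That value equals ours when $\kappa=0$, and is at least ours whenever it is positive. Our upper bounds and counterexamples therefore apply to both versions.

## 3 Warmup: Why the Algorithm Must Change

In this section, we show that PAAD is not $\alpha$-competitive. We use only two rules from its pseudocode [4, Algorithms 1 and 2], where the subproblems are called *drivers*.

- **(R1)** At the deadline of a flexible demand, its driver orders whatever it has not yet bought. Orders are cut only when their total reaches $z_t+S-s_{t-1}$.
- **(R2)** If $b_t>S$ and there is no flexible demand, the only driver has size $S$. The purchase $x_t$ is the larger of that driver's order and $z_t-s_{t-1}$.

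**Proposition 3.1.** *Let $S=1$ and $\varepsilon=\kappa=0$.*

*(a) If $c=0$ and $L<U$, then PAAD is not $\alpha$-competitive with any additive constant $o(T)$.*

*(b) If $c=1$, $L=1$, $U=3/2$ and $T=2$, then PAAD is not $\alpha$-competitive with any additive constant.*

*Proof.* (a) Repeat a three-step round with prices $L,U,U$. One unit of flexible demand arrives at step 2 of the round and is due at step 3. An offline schedule buys it at step 1 and pays $L$ per round.

At step 3, PAAD's driver orders at least $1-x_2$. The cap in (R1) satisfies $z_3+1-s_2\ge z_2+z_3-x_2\ge1-x_2$. Hence $x_2+x_3\ge1$, and PAAD pays at least $U$ per round. Since $g_1(L/U)=(U-L)(1-e^{-L/U})>0$, we have $\alpha L<U$. So $\mathrm{PAAD}-\alpha\,\mathrm{OPT}$ grows linearly in $T$.

(b) Here $g_2(1/2)=1/2-1/e>0$, so $\alpha<2$. Take prices $3/2,\,1$ and base demands $2,\,N$. By (R2), $x_1=2$ and $s_1=0$, so PAAD pays at least $2N$ at step 2. A schedule that fills the battery at step 1 pays at most $N+7$ in total. Let $N\to\infty$. ∎

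Example (a) also locates a gap in the original proof. Lemma E.3 of [4] charges the optimum, for each flexible demand, the lowest price in that demand's window. With storage, the optimum can buy before the window opens.

## 4 A Simple Competitive Algorithm

In this section, we define the **A**veraged **R**eservation **P**rices algorithm (ARP), state its guarantee, and prove it in full.

### 4.1 The ARP Algorithm

**Reservation-Price Policies.** Fix $q\in[L,U]$. Call step $t$ *cheap* if $p_t<q$, and *expensive* otherwise. The policy $R_q$ acts as follows.

- At a cheap step, deliver all outstanding demand and buy enough to leave the battery full.
- At an expensive step, deliver only the demand that is due, and buy only what the battery cannot supply.

This policy is feasible. It delivers $D$ in total and buys at most $D+S$.

**Algorithm for $c=0$.** Let

$$
q=U-(U-L)e^{-w/\alpha_0},\qquad w\text{ uniform on }[0,1]. \tag{4}
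$$

ARP simulates the policies $R_q$ and plays the expectation of their decisions. It is deterministic and online, and it is feasible because (1) is linear. Up to time $t$, a policy depends only on which of $p_1,\dots,p_t$ lie below $q$. The expectation is therefore a weighted average of at most $t+1$ schedules.

**Algorithm for $c>0$.** Let $\mathcal I'$ be the same instance with $c=0$, no battery, and first price $p_1'=\min\{\omega p_1,U\}$. ARP follows the algorithm above on $\mathcal I'$, and buys $S$ extra units at step 1. The battery then stays full, which removes the state-dependent cost from step 2 onward.

### 4.2 Competitive Analysis

Our main result is the following.

**Theorem 4.1.** *For all parameter values, ARP is $\alpha$-competitive for OSDM-S. More precisely, $\alpha_0\le\alpha$, and with $C_0=(U+2\gamma)S$,*

$$
\mathrm{ARP}(\mathcal I)\le\alpha_0\,\mathrm{OPT}(\mathcal I)+\begin{cases}C_0&\text{if }c=0,\\(\alpha_0T+1)\,C_0&\text{if }c>0.\end{cases}
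$$

For $c>0$, the additive term absorbs the value of battery arbitrage, so the bound is informative when the demand per step is large compared with $S$. Theorem 5.2 shows that a term linear in $T$ is necessary in general.

**Corollary 4.2.** *Theorem 4.1 holds for OSDM-T with $k=\frac{2(\eta+\delta)}{1+\varepsilon}$, $k'=\frac{2\delta}{(1+\varepsilon)T}$ and $C_0=(U+\eta)S$.*

With these values, (3) defines the ratio $\alpha_{\mathtt T}$ of [4, Corollary 4.4], subject to the same remark about the sign.

### 4.3 Proof of Theorem 4.1

For a vector $y$, let $y[q]=\sum_{t:\,p_t\ge q}y_t$ be its total over the expensive steps. The first lemma contains everything we need about storage and deadlines.

**Lemma 4.3.** *Let $(x,z)$ be the schedule of $R_q$. Every feasible schedule $(x^*,z^*)$ satisfies $x[q]\le x^*[q]$ and $z[q]\le z^*[q]$.*

*Proof.* Let $J$ be a maximal interval of expensive steps. Put $\sigma=0$ if $J$ starts at step 1, and $\sigma=S$ otherwise.

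The policy enters $J$ with charge $\sigma$ and no outstanding demand. During $J$ it therefore delivers exactly $D(J)$ and buys exactly $(D(J)-\sigma)^+$.

Any feasible schedule enters $J$ with charge at most $\sigma$ and delivers at least $D(J)$ there. It therefore buys at least $(D(J)-\sigma)^+$ during $J$. Sum over $J$. ∎

The second lemma collects the calculus.

**Lemma 4.4.** *Let $q$ be distributed as in (4). Then:*

*(a) $\mathbb E[(U-q)h(q)]\le\alpha_0\int_L^Uh$ for every bounded measurable $h\ge0$;*

*(b) $\mathbb E[q]+k=\alpha_0(L+k')$;*

*(c) $1\le\alpha_0\le\alpha$.*

*Proof.* Let $\ell\in[L,U]$ be the value of (4) at $w=1$. Since $(U-q)\,dw=\alpha_0\,dq$, we have $\mathbb E[(U-q)h(q)]=\alpha_0\int_L^\ell h$. This gives (a).

Taking $h=1$ gives $\mathbb E[q]=U-\alpha_0(\ell-L)$. The equation $g_1(1/\alpha_0)=0$ says that $\alpha_0(\ell+k')=U+k$. Together these give (b).

Since $q\ge L$ and $k\ge k'$, part (b) implies $\alpha_0\ge1$. For $\omega\ge1$ and $u=\omega r\ge0$, the inequality $1-e^{-u}\le u$ gives

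$$
\frac{\partial g_\omega(r)}{\partial\omega}=\frac L{\omega^2}\big(1-e^{-u}-ue^{-u}\big)-Ur(1-e^{-u})\le r(1-e^{-u})\Big(\frac L\omega-U\Big)\le0.
$$

Hence $g_\omega(1/\alpha_0)\le g_1(1/\alpha_0)=0$, which means $\alpha_0\le\alpha$. ∎

**Proof of Theorem 4.1 for $c=0$.** Every nonnegative vector $y$ satisfies

$$
\frac2T\sum_ty_t\le2\max_ty_t\le\mathrm{TV}(y)\le2\sum_ty_t. \tag{5}
$$

Let $(x^*,z^*)$ be optimal, and put $v^*=x^*+\varepsilon z^*$ and $\bar D=(1+\varepsilon)D$. Both $x^*$ and $z^*$ sum to at least $D$. Writing $p_t=L+\int_L^U\mathbf 1\{p_t\ge q\}\,dq$ and using (5), we get

$$
\mathrm{OPT}\ge(L+k')\bar D+\int_L^Uv^*[q]\,dq. \tag{6}
$$

For $R_q$, use $p_t\le q+(U-q)\mathbf 1\{p_t\ge q\}$. The policy delivers $D$ and buys at most $D+S$, so (5) and Lemma 4.3 give

$$
\mathrm{cost}(R_q)\le(q+k)\bar D+(U-q)\,v^*[q]+C_0. \tag{7}
$$

When $c=0$, the cost (2) is convex in the schedule. Averaging (7), and then applying Lemma 4.4 and (6), we obtain

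$$
\mathrm{ARP}\le\mathbb E[\mathrm{cost}(R_q)]\le\alpha_0(L+k')\bar D+\alpha_0\int_L^Uv^*[q]\,dq+C_0\le\alpha_0\,\mathrm{OPT}+C_0.\qquad∎
$$

**Proof of Theorem 4.1 for $c>0$.** Let $\xi=(1+\varepsilon)(\omega p_1-p_1')\ge0$. A unit bought and delivered at step 1 costs exactly $\xi$ more in $\mathcal I$ than in $\mathcal I'$. At a later step it costs at least as much in $\mathcal I$ as in $\mathcal I'$, with equality if the battery is full.

If $\xi>0$, then $p_1'=U$ is expensive for every $q$, so ARP delivers only $b_1$ at step 1. Filling the battery adds at most $C_0$. Therefore

$$
\mathrm{ARP}(\mathcal I)\le\mathrm{ARP}(\mathcal I')+\xi b_1+C_0.
$$

Let $(x^*,z^*)$ be optimal for $\mathcal I$. The schedule $(z^*,z^*)$ is feasible for $\mathcal I'$. Since $|x_t^*-z_t^*|\le S$, replacing $x^*$ by $z^*$ raises the purchase and switching costs by at most $TC_0$. As $z_1^*\ge b_1$, it follows that

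$$
\mathrm{OPT}(\mathcal I')+\xi b_1\le\mathrm{OPT}(\mathcal I)+TC_0.
$$

The case $c=0$, applied with $S=0$, gives $\mathrm{ARP}(\mathcal I')\le\alpha_0\,\mathrm{OPT}(\mathcal I')$. Since $\alpha_0\ge1$, these three inequalities prove the claim. ∎

**Proof of Corollary 4.2.** The smoothing cost is still convex. For $R_q$ it is at most $\eta(2D+S)+2\delta D=k\bar D+\eta S$, and for the optimum it is at least $2\delta D/T=k'\bar D$. Changing one purchase by at most $S$ changes it by at most $\eta S$. The proofs above use nothing else about it. ∎

## 5 Fundamental Limits

In this section, we consider how far Theorem 4.1 can be improved. Its proof does not depend on anything that follows.

**No Switching or State-Dependent Costs.** Here the classical lower bound [2, 3, 6] matches our ratio. Appendix A.1 gives a proof in the present model.

**Theorem 5.1.** *Let $c=\kappa=0$, $L<U$ and $\rho<\alpha$. For all large $T$, no deterministic online algorithm is $\rho$-competitive with any additive constant.*

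**State-Dependent Delivery Costs.** When $c>0$, delivery is cheapest from a full battery. This creates a dilemma that $\alpha$ does not reflect. When a small demand falls due, the operator must decide whether to serve a large flexible demand along with it.

**Theorem 5.2.** *Let $\varepsilon=\kappa=0$, $0<c\le1$ and $\theta\ge27$. Suppose that for every $T$ some deterministic online algorithm is $\rho$-competitive, with additive constant $o(T)$. Then $\rho\ge c\,\theta^{2/3}/4$. In particular, $\rho>\alpha$ whenever $\theta\ge(8/c)^6$.*

*Proof.* Scale so that $S=L=1$, and put $a=\theta^{-1/3}$. The adversary plays rounds of five steps. Step 1 has price $1$. Step 2 has price $\theta$, base demand $a$, and flexible demand $1-a$ due at step 5. Unless specified below, the remaining steps have price $\theta$ and no demand.

*Case 1: $z_2\le3/4$.* Let $X$ be the amount that the algorithm buys in steps 2–5. It delivers at least $1/4$ in steps 3–5, and enters each of these steps with charge at most $1-a+X$. It therefore pays at least
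$$\theta\big(X+c(a-X)^+/4\big)\ge\theta ca/4=c\,\theta^{2/3}/4.$$
An offline schedule fills the battery at step 1, delivers everything at step 2, and pays $1$.

If $z_2>3/4$, the adversary sets the price at step 3 to $\theta^{2/3}$. Two cases remain.

*Case 2: $x_2+x_3\ge1/4$.* The algorithm pays at least $\theta^{2/3}/4$, and the same offline schedule pays $1$.

*Case 3: $x_2+x_3<1/4$.* Now $s_3<1/2$. The adversary issues base demand $1$ at step 4 and sets the price at step 5 to $1$. The algorithm pays at least $\theta/2$.

An offline schedule fills the battery at step 1, delivers $a$ at step 2, and refills at step 3. It empties the battery at step 4, and buys and delivers $1-a$ at step 5. It pays at most $3+\theta^{1/3}\le2\theta^{1/3}$.

In each round the offline schedule pays at least $1$ and ends with an empty battery. The algorithm pays at least $R=c\,\theta^{2/3}/4$ times as much. If $\rho<R$, then $\mathrm{ALG}-\rho\,\mathrm{OPT}\ge(R-\rho)T/5$, a contradiction.

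For the last claim, put $u=\theta^{-1/2}$. From $e^{-u}\le1-u+u^2/2$ we get
$$\omega\,g_\omega(u/\omega)\ge\omega-u-\omega\theta u^2/2=\omega/2-u>0.$$
Hence $\alpha<\omega\sqrt\theta\le2\sqrt\theta$, which is at most $R$ when $\theta\ge(8/c)^6$. ∎

The exponent $2/3$ is tight, and the order $\sqrt\theta$ returns for fixed $\varepsilon>0$ and $\kappa/L$. We defer the proof to Appendix A.2.

**Theorem 5.3.** *Let $c>0$. Each of the following ratios is attained for OSDM-S by a deterministic online algorithm with an additive constant independent of $T$:*

*(a) $(1+c/\varepsilon)\,\alpha_0$, if $\varepsilon>0$;*

*(b) $11\,\theta^{2/3}+2\kappa/L$.*

## 6 Conclusion

Comparing schedules one price level at a time reduces the analysis of OSDM to a counting argument and an integral. This gives the ratio claimed in [4] for all parameters. It requires a different algorithm and, when $c>0$, an additive constant that grows with the horizon. Proposition 3.1 and Theorem 5.2 show that neither change can be avoided in general.

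We prove that $\alpha$ is optimal only when $c=\kappa=0$. We leave open the exact optimal ratio with switching costs, and the exact ratio for $c>0$ when the additive constant must be independent of $T$.

## Appendix A: Deferred Proofs from Section 5

### A.1 Proof of Theorem 5.1

Lemma 4.4(b) gives $1<\alpha<U/L$, so we may assume $\rho>1$. Let $T=n+2$, and take equally spaced prices $U/\rho=q_0>\dots>q_n=L$. Instance $j$ has one flexible demand $F$ with window $[1,T]$. Its prices are $q_0,\dots,q_j$, followed by $U$ until the end.

Let $Fy_i$ be the amount that the algorithm delivers at price $q_i$, ignoring deliveries beyond a cumulative total of $F$. This amount is the same in all instances $j\ge i$, and $\sum_iy_i\le1$. Put $G_j=\sum_{i\le j}(U-q_i)y_i$.

Since $|x_t-z_t|\le S$, the algorithm pays at least $(1+\varepsilon)F(U-G_j)-UST$ on instance $j$. The optimum pays at most $(1+\varepsilon)Fq_j$. A $\rho$-competitive algorithm therefore has $G_j\ge U-\rho q_j-o(1)$ as $F\to\infty$.

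The weights $1/(U-q_i)$ decrease in $i$, so summation by parts gives

$$
1\ge\sum_{i=0}^ny_i\ge\rho\sum_{i=1}^n\frac{q_{i-1}-q_i}{U-q_i}-o(1).
$$

Let $F\to\infty$. As $n$ grows, the right side tends to $\rho\ln\frac{U-L}{U-U/\rho}$. This exceeds $1$ because $g_1(1/\rho)<0$, which is a contradiction for all large $n$. ∎

### A.2 Proof of Theorem 5.3

**Part (a).** Run ARP as though $c=0$. The true cost of any schedule lies between its cost for $c=0$ and $1+c/\varepsilon$ times that cost. Apply Theorem 4.1.

**Part (b).** Scale so that $S=L=1$, and put $\lambda=\theta^{-1/3}$ and $q=\theta^{2/3}$. For a schedule, let $v_t=x_t+(\varepsilon+c(1-s_{t-1}))z_t$, and use stars for an optimal schedule. It suffices to find a policy that delivers $D$ in total and satisfies

$$
v[q]\le2\lambda D+7v^*[q]/\lambda. \tag{8}
$$

Indeed, such a policy costs at most $q(2D+1)+\theta\,v[q]+2\kappa D+2\gamma$. Since $\mathrm{OPT}\ge D$ and $\mathrm{OPT}\ge q\,v^*[q]$, this is at most $(11q+2\kappa)\,\mathrm{OPT}+q+2\gamma$.

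In two cases, Lemma 4.3 shows that $R_q$ itself satisfies (8):

- If $\varepsilon\ge\lambda$, then $v[q]\le x^*[q]+z^*[q]\le v^*[q]/\lambda$.
- If $\varepsilon,c\le\lambda$, then $v[q]\le x^*[q]+2\lambda D$.

Suppose now that $\varepsilon<\lambda<c$, and let $a=\lambda/c<1$. Modify $R_q$ once in each maximal expensive interval $J$. Let $\tau$ be the first step at which the demand served in $J$ reaches $a$. After serving the demand due at $\tau$, spend the remaining charge on outstanding demand, earliest deadline first, splitting a demand if needed.

Write $X=x^*(J)$ and $V=v^*(J)\ge X$. We show that $v(J)\le2\lambda z(J)+7V/\lambda$, which sums to (8).

If $J$ starts at step 1, the battery is empty and $v(J)\le2D(J)\le2X$. Otherwise the policy enters $J$ with a full battery, and feasibility of the optimum gives $D(J)\le1+X$.

Through step $\tau$, or throughout $J$ if there is no such step, the policy's delivery coefficient is at most $\varepsilon+ca\le2\lambda$. Over these steps it buys at most $(D(J)-1)^+\le X$.

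After $\tau$, the policy serves only demand that is due, and each unit adds at most $2$ to $v(J)$. Of this demand, let $Y_0$ be the amount that arrived by step $\tau$, and $Y_1$ the amount that arrived later.

*Bound on $Y_0$.* If $Y_0>0$, the battery was emptied at $\tau$. By the deadline order, all of its charge went to demand counted in $D(J)$. Thus $1+Y_0\le D(J)$, and $Y_0\le X$.

*Bound on $Y_1$.* Within $J$, the optimum delivers at least $a$ through step $\tau$ and at least $Y_1$ afterwards. Hence $V\ge X+c(a-X)^+Y_1$. Since $Y_1\le1+X$,

$$
\lambda Y_1=caY_1\le c(a-X)^+Y_1+\min\{1,X\}(1+X)\le c(a-X)^+Y_1+2X\le2V.
$$

Altogether, $v(J)\le2\lambda z(J)+3X+4V/\lambda\le2\lambda z(J)+7V/\lambda$. ∎
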